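# The $L^2$ geometry of spaces of harmonic maps $S^2\to S^2$ and $\mathbb{R}P^2\to\mathbb{R}P^2$ in homogeneous coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speight proved that the $L^2$ metric on ${\rm M}_n$, the space of degree $n$ harmonic maps $S^2\to S^2$, is Kähler. Here this is deduced from one identity of linear algebra in $\mathbb C^2$, which shows that the Kähler form, written in homogeneous coordinates, is the pullback of a constant 2-form on a vector space. The same coordinates give short proofs of Speight's theorems on the volume, diameter and curvature of ${\rm M}_1$ and on harmonic maps $\mathbb RP^2\to\mathbb RP^2$. Finiteness of volume and diameter is proved for every $n$.

## 1 Introduction

Harmonic maps $S^2\to S^2$ are the static solutions, or lumps, of the $\mathbb CP^1$ $\sigma$-model on the sphere. Those of degree $n>0$ form a manifold ${\rm M}_n$, on which the kinetic energy induces the $L^2$ metric
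$$\gamma(X,Y)=\int_{S^2}h_\phi(X,Y),\qquad X,Y\in T_\phi{\rm M}_n. \tag{1.1}$$
Its geodesics are used to model slowly moving lumps [11]. We give both spheres the round metric $h$ of radius $\frac12$, so that they have area $\pi$ and their circles have length at most $\pi$. Other radii only multiply $\gamma$ by a constant.

The main theorem of Speight's paper [10], anticipated by a formal argument of Ruback [8], is that $\gamma$ is Kähler. Speight checks the Kähler identities in a chart, using a lemma on differentiation under the integral sign. Baptista later obtained a Kähler potential for $n=1$ by integrating that of the codomain [1]. The shortest earlier proof we know writes the Kähler form as a fibre integral, as in [2, Theorem 2.1] with trivial gauge group, and quotes the theorem that fibre integration commutes with $d$. Each of these proofs starts from the Kähler condition on the codomain and carries it through the integral (1.1).

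The proof in section 2 needs no Kähler condition on the codomain, no potential and no fibre integration. It normalizes the pair (numerator, denominator) to unit length and observes that the Kähler form then has constant coefficients. The only analysis is a binomial series, which also shows that $\gamma$ is smooth, as any proof must. The fibre integral proof is itself brief once its machinery is granted, so the saving over it lies in prerequisites rather than length. The pointwise identity we use is classical: it expresses $\mathbb CP^1$ as a symplectic quotient of $\mathbb C^2$. Describing lumps by unit vectors in $\mathbb C^2$ is also standard [3], and appears as the strong coupling limit of vortices in [2, 7].

For most of the other theorems of [10] there is a substantial saving in length too. In section 3, finite volume and diameter are proved without computing the metric. This bypasses both the classification of invariant tensors in [10] and the invariant potentials of [1]. Section 4 obtains the metric on ${\rm M}_1$ and the unboundedness of its curvature directly. Section 5 treats maps $\mathbb RP^2\to\mathbb RP^2$, without the dimension count or the logarithmic estimate of [10]. Two generalizations are given in section 6. We do not revisit the Ricci and scalar curvature formulae, the boundary at infinity or the Hamiltonian flows. No result of [10] is assumed.

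## 2 The Kähler property of ${\rm M}_n$

The harmonic maps $S^2\to S^2$ of degree $n>0$ are exactly the rational maps of degree $n$ [5]. Let $V\cong\mathbb C^{2n+2}$ be the space of pairs $F=(p,q)$ of homogeneous polynomials of degree $n$ in $\zeta=(\zeta_0,\zeta_1)$. We regard these as functions $S^3\to\mathbb C^2$. Let $U\subset V$ be the open set of those which vanish nowhere. Each $F\in U$ defines the rational function $W=p/q$ of $z=\zeta_0/\zeta_1$, and
$${\rm M}_n=U/\mathbb C^\times\subset\mathbb CP^{2n+1}.$$

An unadorned $\int$ denotes integration over $S^3$ with the invariant measure of mass $\pi$. For functions of $z$ alone, this is integration over $S^2$. On $\mathbb C^2$ we write $\langle u,v\rangle=\bar u_0v_0+\bar u_1v_1$ and $u\wedge v=u_0v_1-u_1v_0$.

If $F$ moves with velocity $X\in V$, then by the quotient rule the point $W(z)$ moves with speed $|\dot W|/(1+|W|^2)=|F\wedge X|/|F|^2$. Hence the pullback of (1.1) to $U$ is
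$$\gamma(X,Y)={\rm Re}\int\overline{\eta(X)}\,\eta(Y),\qquad \eta(X)=\frac{F\wedge X}{|F|^2}. \tag{2.1}$$
Since $p$ and $q$ are coprime, $\eta(X)\equiv0$ only if $X\in\mathbb CF$. So $\gamma$ is positive definite on ${\rm M}_n$.

**Theorem 1.** *For every $n>0$, the metric $\gamma$ is Kähler for the complex structure which ${\rm M}_n$ inherits from $\mathbb CP^{2n+1}$.*

**Proof:** The projection $U\to{\rm M}_n$ has local holomorphic sections, so we may work on $U$. As $\eta$ is complex linear, $\gamma$ is Hermitian, with 2-form
$$\Omega(X,Y)=\gamma(iX,Y)={\rm Im}\int\overline{\eta(X)}\,\eta(Y).$$
Let $\Psi(F)=F/|F|$. This is a smooth map from $U$ to the Banach space $C^0(S^3,\mathbb C^2)$. Indeed, $|F+X|^2=|F|^2(1+r)$ with $r$ a polynomial in $X,\bar X$ vanishing at $X=0$, and the binomial series for $(1+r)^{-1/2}$ expands $\Psi(F+X)$ as a norm convergent power series for small $X$.

For any unit vector $e\in\mathbb C^2$, the map $u\mapsto(\langle e,u\rangle,e\wedge u)$ is unitary, that is,
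$$\langle u,v\rangle=\overline{\langle e,u\rangle}\,\langle e,v\rangle+\overline{(e\wedge u)}\,(e\wedge v).$$
At each point of $S^3$, take $e=\Psi$, $u=d\Psi(X)$ and $v=d\Psi(Y)$. Since $|\Psi|=1$, both $\langle e,u\rangle$ and $\langle e,v\rangle$ are imaginary, so the first term on the right is real. Since $u$ differs from $X/|F|$ by a multiple of $F$, we have $e\wedge u=\eta(X)$, and likewise $e\wedge v=\eta(Y)$. Therefore
$$\Omega=\Psi^*\omega,\qquad\text{where}\quad\omega(u,v)={\rm Im}\int\langle u,v\rangle .$$
But $\omega$ is a constant, bounded 2-form on a vector space, so its pullback is smooth and closed. $\Box$

## 3 Volume and diameter

The volume formula below was found for $n=1$ in [1] and conjectured in general in [2]. Liu [7] derives it from a limit of vortex metrics. We use instead the classical fact that a rational function of degree $n$ is determined by $2n+1$ of its values.

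**Theorem 2.** *For every $n>0$, $({\rm M}_n,\gamma)$ has finite volume, equal to $\pi^{2N}/N!$ where $N=2n+1$.*

**Proof:** Let $\alpha$ be the area form of the codomain, and let $e_z(W)=W(z)$. By (1.1), $\Omega=\int_{S^2}e_z^*\alpha$, so
$$\Omega^N=\int_{(S^2)^N}e_{z_1}^*\alpha\wedge\dots\wedge e_{z_N}^*\alpha .$$
The integrand is the pullback of the product volume form by the holomorphic map $E=(e_{z_1},\dots,e_{z_N}):{\rm M}_n\to(S^2)^N$. It is therefore nonnegative, and we may integrate over ${\rm M}_n$ first.

If the $z_k$ are distinct, $E$ is injective. For if $E[F]=E[G]$, then $F\wedge G$ has degree $2n$ and $2n+1$ roots, so it vanishes identically. The integral over ${\rm M}_n$ is thus the volume of $E({\rm M}_n)$, which is at most $\pi^N$. Hence
$${\rm Vol}({\rm M}_n)=\frac1{N!}\int_{{\rm M}_n}\Omega^N\le\frac{\pi^{2N}}{N!}.$$

For equality, note that $E({\rm M}_n)$ is open, by invariance of domain. By Chevalley's theorem, the image of a morphism of varieties contains a dense Zariski open subset of its Zariski closure. So $E({\rm M}_n)$ has full measure. $\Box$

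The following lemma controls lengths, both here and in section 5.

**Lemma 3.** *Let $F,G\in V$, and suppose that $\Delta=F\wedge G$ has $2n$ distinct roots on $S^2$. If $F_t=F+tG$ lies in $U$ for all $t$ in a bounded interval $I\subset\mathbb R$, then the curve $[F_t]$, $t\in I$, has finite length.*

**Proof:** Fix $\zeta$ with $\Delta(\zeta)\neq0$. The point $[F_t(\zeta)]\in S^2$ has speed $s=|\Delta|/|F_t|^2$. It is a Möbius function of $t$, so it travels at most once round a circle. Also $|\Delta|=|F_t\wedge G|\le|F_t||G|$. These two facts give
$$\int_I s\,dt\le\pi,\qquad s\le\frac{|G|^2}{|\Delta|}. \tag{3.1}$$
Hence
$$\int_I\gamma(\dot F_t,\dot F_t)\,dt=\int\!\!\int_I s^2\,dt\le\pi\int\frac{|G|^2}{|\Delta|}.$$
This is finite because the roots of $\Delta$ are simple and $1/|z|$ is locally integrable on $\mathbb C$. By the Cauchy–Schwarz inequality, the length is finite too. $\Box$

**Corollary 4.** *$({\rm M}_1,\gamma)$ has finite diameter.*

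**Proof:** Take $F=(0,\zeta_1)$ and $G=(\zeta_0,0)$, so that $\Delta=-\zeta_0\zeta_1$. By Lemma 3, the curve $W_t(z)=tz$, $0<t\le1$, has finite length $\ell$. By singular value decomposition, every Möbius map is $R\circ W_t\circ R'$ for some such $t$ and some rotations $R,R'$. Rotations of either sphere preserve $\gamma$. So every point of the connected manifold ${\rm M}_1$ is within distance $\ell$ of the compact set $SO(3)$. $\Box$

## 4 The metric on ${\rm M}_1$ and its curvature

By the same decomposition and continuity, $\gamma$ is determined by its values at the maps $W=\mu z$ with $\mu>1$. The tangent vectors there are $\dot W=c_0+c_1z+c_2z^2$. Cross terms in (1.1) vanish on integrating over $\arg z$, so $\gamma=\sum_k I_k|c_k|^2$, where
$$I_k=\pi\int_0^\infty\frac{x^k\,dx}{(1+x)^2(1+\mu^2x)^2}=\frac{\pi}{(\mu^2-1)^3}\int_1^{\mu^2}(y-1)^k(\mu^2-y)^{2-k}\,\frac{dy}{y^2}.$$
Here $x=|z|^2$ and $y=(1+\mu^2x)/(1+x)$. Expanding the last integrand gives
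$$I_0=\mu^2I_2=\pi\,\frac{\mu^4-4\mu^2\log\mu-1}{(\mu^2-1)^3},\qquad I_1=2\pi\,\frac{(\mu^2+1)\log\mu-\mu^2+1}{(\mu^2-1)^3}.$$
The coefficient functions of [10, §3] are $A=4\mu I_0$ and $B=2\mu^2I_1$.

**Theorem 5.** *There is no upper bound on the holomorphic sectional curvature of $({\rm M}_1,\gamma)$.*

**Proof:** The complex curve $\{W=e^{r+i\psi}z\}$ is the fixed point set of the isometries $W(z)\mapsto e^{-i\theta}W(e^{i\theta}z)$. It is therefore totally geodesic, and its Gauss curvature is a holomorphic sectional curvature of ${\rm M}_1$. For $r>0$ its metric is $b(r)(dr^2+d\psi^2)$, where, with $\mu=e^r$,
$$b=\mu^2I_1=2\pi e^{-2r}\,\frac{r-1+(r+1)e^{-2r}}{(1-e^{-2r})^3}.$$
As $r\to\infty$, we have $(\log b)''=-(r-1)^{-2}+O(e^{-2r})$. The Gauss curvature $-(\log b)''/(2b)$ is thus asymptotic to $e^{2r}/(4\pi r^3)$. $\Box$

## 5 The space of harmonic maps $\mathbb RP^2\to\mathbb RP^2$

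Let $n$ be odd, and let $a(z)=-1/\bar z$ be the antipodal map. A harmonic map $\mathbb RP^2\to\mathbb RP^2$ has absolute degree $n$ if its two lifts $S^2\to S^2$ have degrees $\pm n$ (see [4]). Choosing the lift of positive degree identifies the space of these maps with
$$\widetilde{\rm M}_n=\{W\in{\rm M}_n:\ a\circ W\circ a=W\}.$$
Its $L^2$ metric is the restriction of $\gamma$, up to a factor of 2. As in [10], we use the isometry $\mathsf P(W)=a\circ W\circ a$. Lifting it to $V$ reduces the study of its fixed point set to linear algebra. The resulting real linear parametrization also appears in [6].

**Theorem 6.** *For odd $n\ge1$, the subset $\widetilde{\rm M}_n\subset{\rm M}_n$ is a submanifold which is totally geodesic and Lagrangian.*

**Proof:** The antilinear map $j(\zeta_0,\zeta_1)=(-\bar\zeta_1,\bar\zeta_0)$ covers $a$ and satisfies $j^2=-1$. So $\mathsf P$ is induced by the antilinear map $\sigma F=j^{-1}\circ F\circ j$ of $V$, and
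$$(\sigma^2F)(\zeta)=-F(-\zeta)=F(\zeta).$$
In a suitable basis of $V$, then, $\sigma$ is complex conjugation, and $\widetilde{\rm M}_n={\rm M}_n\cap\mathbb RP^{2n+1}$. This is open in $\mathbb RP^{2n+1}$ and contains $z^n$, so it is a submanifold of half the dimension of ${\rm M}_n$.

As the fixed point set of an isometry, it is totally geodesic. As that isometry is antiholomorphic, $\mathsf P^*\Omega=-\Omega$, so $\Omega$ restricts to zero on it. $\Box$

Following [9, 10], we prove incompleteness by finding a divergent curve of finite length. We choose a straight line in $V$, so that Lemma 3 applies. Up to a rotation, it lies in one of the dihedral families of [6].

**Theorem 7.** *For odd $n\ge3$, the $L^2$ metric on $\widetilde{\rm M}_n$ is geodesically incomplete.*

**Proof:** Consider
$$W_t(z)=\frac{z^{n-1}+t}{z+tz^n},\qquad 0<t\le\tfrac12 .$$
At a root of the numerator, the denominator equals $z(1-t^2)\ne0$, so $W_t$ has degree $n$. Since $n$ is odd and $t$ is real, $W_t(-1/\bar z)=-1/\overline{W_t(z)}$. Thus $W_t\in\widetilde{\rm M}_n$.

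Now $W_t=[F+tG]$, where $F=(\zeta_0^{n-1}\zeta_1,\zeta_0\zeta_1^{n-1})$ and $G=(\zeta_1^n,\zeta_0^n)$. Since $F$ vanishes where $\zeta_0=0$, the curve leaves every compact subset of $\widetilde{\rm M}_n$ as $t\to0$. Since
$$F\wedge G=\zeta_0\zeta_1(\zeta_0^{2n-2}-\zeta_1^{2n-2})$$
has distinct roots, the curve has finite length. The result follows from the Hopf–Rinow theorem. $\Box$

## 6 Concluding remarks

The proof of Theorem 1 uses only that $F$ is a nowhere vanishing continuous $\mathbb C^2$-valued function on a compact space of finite measure, depending holomorphically on the moduli. It therefore covers the degree 2 elliptic functions of [10, §7], which are the Möbius transforms of $\wp(z-s)$. Write $\wp=f/g$, with $f,g$ entire and without common zeros. Then take $F(z)=M\,(f(z-s),g(z-s))^T$, $M\in GL(2,\mathbb C)$, on a closed period parallelogram.

It is suggested in [10, §7] that the diameter should be finite in every degree. On the sphere this follows from an averaged form of Lemma 3, given in the appendix. We know of no earlier proof for $n>1$, and nothing above depends on it.

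**Theorem 8.** *For every $n>0$, $({\rm M}_n,\gamma)$ has finite diameter.*

## Appendix: Proof of Theorem 8

Give $V$ the norm $\|F\|=\max_{S^3}|F|$. Fix a closed ball $\mathcal B\subset U$ of positive radius, contained in the unit ball. Since ${\rm M}_n$ is connected and $\mathcal B$ is compact, it suffices to join each $F\in U$ with $\|F\|=1$ to $\mathcal B$ by a curve of uniformly bounded length.

For $H\in\mathcal B$, put $F_t=F+t(H-F)$, $0\le t\le1$, and $\Delta=F\wedge H$. The set $Z=V\setminus U$ is the zero set of the resultant, so it has real codimension 2. The segment meets $Z$ only if $H=F+(K-F)/t$ for some $(K,t)\in Z\times(0,1]$. Hence, for almost every $H$, the segment lies in $U$ and $\Delta\not\equiv0$. Let $\ell(H)$ be its length in ${\rm M}_n$.

From $F_t\wedge(H-F)=\Delta$ and $F\wedge F_t=t\Delta$ we get
$$|F_t|\ge|\Delta|/2,\qquad |F_t|\ge t|\Delta|/|F|.$$
Raise these to the powers $1+1/n$ and $1-1/n$ respectively, and multiply. The pointwise speed $s=|\Delta|/|F_t|^2$ then satisfies
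$$t^{1-1/n}s\le\frac{4|F|^{1-1/n}}{|\Delta|}=\frac{4|F|^{-1/n}}{|\Psi\wedge H|},\qquad\Psi=\frac F{|F|}.$$
By the Cauchy–Schwarz inequality and the first bound in (3.1), which does not need simple roots,
$$\ell(H)^2\le\left(\int_0^1t^{1/n-1}dt\right)\int\!\!\int_0^1t^{1-1/n}s^2\,dt\le4\pi n\int\frac{|F|^{-1/n}}{|\Psi\wedge H|}.$$

The maps $H\mapsto e\wedge H(\zeta)$, with $e,\zeta\in S^3$, form a compact family of nonzero complex linear functionals. Since $1/|z|$ is locally integrable, the mean of $1/|e\wedge H(\zeta)|$ over $\mathcal B$ is at most a constant $C$ independent of $e$ and $\zeta$. So the mean of $\ell(H)^2$ is at most $4\pi nC\int|F|^{-1/n}$.

One component of $F$, say $p$, has $\max|p|\ge1/\sqrt2$. Factorize it as $p=c\prod_{k=1}^n(u_k\wedge\zeta)$ with unit vectors $u_k$. Each linear factor has modulus at most 1 on $S^3$, so $|c|\ge1/\sqrt2$. The inequality of arithmetic and geometric means now gives
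$$\int|F|^{-1/n}\le\int|p|^{-1/n}\le\frac{\sqrt2}{n}\sum_{k=1}^n\int\frac1{|u_k\wedge\zeta|}=\sqrt2\int\frac1{|\zeta_0|}<\infty .$$
Thus the mean of $\ell(H)^2$ is bounded independently of $F$, and some $H\in\mathcal B$ gives the required curve. $\Box$
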